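\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{con}[lem]{Conjecture}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The $N$-tower problem has no holonomic solution for $N\ge 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chips are moved one at a time between $N$ towers, at random, until
some tower is empty. For two and three towers the expected number of
moves is a rational function of the initial heights. Whether there is
a formula for four or more towers has been open since Engel's note of
1993. We prove that for every $N\ge4$ the expected duration is not
$P$-recursive, even when all towers start with the same height $n$.
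The reason is that it equals $An^2+B+Cn^{-2}+(D+o(1))n^{2-2p}$, where
$D>0$ and $p=\pi/\arccos\frac1{N-1}$ is transcendental. We also
exclude a holonomic formula in the initial fortunes for the other
symmetric ruin games with four or more players.
\end{abstract}

\maketitle

\section{Introduction}
The duration of play is one of the oldest questions in probability.
In its version for $N$ players there are $N$ towers of chips, of
heights $a_1,\dots,a_N$. At each step an ordered pair of distinct
towers is chosen uniformly, and a chip is moved from the first to the
second. Let $T(a_1,\dots,a_N)$ be the expected number of steps until
some tower is empty. Then
$$T(a,b)=ab\qquad\mbox{and}\qquad T(a,b,c)=\frac{3abc}{a+b+c}.$$
The first formula is classical. The second was found by Engel in 1993
from computer experiments~\cite{Engel}, and Stirzaker derived it from
a martingale~\cite{Stirzaker}; see~\cite{DE} for its earlier history.
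In 2003, Bruss, Louchard and Turner obtained the variance and the
distribution of the duration for three towers~\cite{BLT}. In a related
game, which we call the \emph{pot game}, every player pays one chip in
each round and a uniformly chosen player collects them all. For three
players its expected duration is $abc/(a+b+c-2)$, by a result of
Sandell~\cite{Sandell}.

Engel found no formula for four towers, and the case $N\ge4$ has
remained open. Swan and Bruss gave a numerical method for the
$N$-player ruin problem~\cite{SB}, and O'Connor and Saloff-Coste
estimated the ruin probabilities of four players up to constant
factors~\cite{OS}. The difficulty is already present for towers of
equal height. Put $t_N(n):=T(n,\dots,n)$. Then $t_2(n)=t_3(n)=n^2$,
whereas $t_4(2)=2780/663$. To our knowledge no result has excluded a
formula for $t_N(n)$, for instance a multiple binomial sum.

A sequence is \emph{$P$-recursive}, or \emph{holonomic}, if it
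satisfies a nontrivial linear recurrence with polynomial coefficients.
This class contains the rational functions of $n$ and the finite
multiple sums of proper hypergeometric terms~\cite{WZ}. In this paper
we show that Engel's problem has no solution in this class: $t_N(n)$
is $P$-recursive only for $N\le3$. We deduce this from the expansion
$$t_N(n)=An^2+B+Cn^{-2}+(D+o(1))\,n^{2-2p},\qquad
p=\frac{\pi}{\arccos\frac1{N-1}},\quad D>0,$$
valid for every $N\ge4$. For four towers the last exponent is
$-3.104\ldots$. The same results hold when the heights grow in any
fixed proportions.

The number $p$ comes from the dihedral angle of the regular simplex.
It is known to govern the game near the boundary~\cite{DW,OS}. In
numerical analysis it is also known that a corner of angle $\theta$
can cause an error of order $h^{2\pi/\theta}$ in a difference scheme
of mesh $h$, far from the corner~\cite{Laasonen}. Our main task is to
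isolate such a term behind three regular ones, in every dimension, and
to prove that its coefficient is not zero. The idea of excluding a
recurrence by the exponent of a wedge was used by Bostan, Raschel and
Salvy for walks in the quarter plane~\cite{BRS}. Their argument
applies to integer sequences. We have no control of the denominators
of $t_N(n)$, so we use transcendence where they use irrationality.

\medskip
Section 2 is devoted to a discrete harmonic function attached to two
of the towers. Section 3 contains the expansion, its consequence for
recurrences, and a result for general symmetric games. We close with a
conjecture on the pot game.

\section{Two towers and the quarter plane}
From now on $N\ge4$,
$$\theta:=\arccos\frac1{N-1}\qquad\mbox{and}\qquad p:=\frac\pi\theta .$$
Since $\pi/3<\theta<\pi/2$, we have $2<p<3$. We write $f\lesssim g$
for $f=O(g)$, and $f\asymp g$ if also $g\lesssim f$. For a function of
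$x=(x_1,\dots,x_N)$ let
$$L_hf(x):=\frac1{h^2}\sum_{i\ne j}\bigl(f(x+h\mathbf e_i-h\mathbf e_j)-f(x)\bigr),
\qquad
A_k:=\frac{2}{(2k+2)!}\sum_{i<j}(\partial_i-\partial_j)^{2k+2}.$$
The Taylor expansion of $L_h$ is $A_0+h^2A_1+h^4A_2+\cdots$.

In this section all functions depend only on the first two
coordinates, which range over the quadrant $x_1,x_2\ge0$. Put
$$\zeta:=x_1+x_2e^{\ii\theta}=Re^{\ii\psi},\qquad 0\le\psi\le\theta .$$
Then $\max(x_1,x_2)\le R\le x_1+x_2$. On such functions
$A_0=(N-1)(\partial_1^2+\partial_2^2-2\cos\theta\,\partial_1\partial_2)$,
and this operator annihilates the holomorphic functions of $\zeta$.
In particular it annihilates
$$U_0:=R^{p}\sin p\psi\qquad\mbox{and}\qquad U_*:=R^{-p}\sin p\psi ,$$
both of which vanish on the two half-axes.

We need a discrete analogue of $U_0$. Such functions were described
through generating series by Raschel~\cite{Raschel}. We use instead a
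contour integral of discrete exponentials, in the manner of
Kenyon~\cite{Kenyon}. Let $c:=\cos(\theta/2)$ and
$$X(\phi):=\frac{\cos\phi+c}{\cos\phi-c},\qquad Y(\phi):=X(\phi-\theta).$$
With $\sigma=\cos\phi/c$ and $\tau=\cos(\phi-\theta)/c$ we have
\begin{align*}
\frac{L_1(X^{x_1}Y^{x_2})}{X^{x_1}Y^{x_2}}
&=(N-2)\Bigl(X+\frac1X+Y+\frac1Y-4\Bigr)+\frac XY+\frac YX-2\\
&=4\,\frac{(N-1)(\sigma^2+\tau^2-2\sigma\tau\cos\theta)-2(N-2)}{(\sigma^2-1)(\tau^2-1)}=0,
\end{align*}
because $\sigma^2+\tau^2-2\sigma\tau\cos\theta=\sin^2\theta/c^2=2(1-\cos\theta)$.
For integers $x_1,x_2\ge0$ define
\begin{equation}\label{eq:V}
V(x_1,x_2):=\frac{\Gamma(1+p)}{(4c)^p}\cdot\frac1{2\pi\ii}
\oint X(\phi)^{x_1}Y(\phi)^{x_2}\cos p\phi\;d\phi ,
\end{equation}
where the contour goes once counterclockwise around $-\theta/2$,
$\theta/2$, $3\theta/2$ and around no other pole. Then $L_1V=0$ for
$x_1,x_2\ge1$. If $x_2=0$ the integrand is even, so its residues at
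$\pm\theta/2$ cancel. If $x_1=0$ it is an even function of
$\phi-\theta$, since $p\theta=\pi$. Hence $V$ vanishes on both axes.

\begin{pro}\label{pro:V}
The function $V$ is nonnegative, and as $R\to\infty$,
\begin{equation}\label{eq:Vexp}
V=U_0+U_1+U_2+U_3-\eta U_*+O(R^{-p-2}),\qquad
\eta:=\frac{\Gamma(1+p)}{(4c)^{2p}\,\Gamma(1-p)}>0 .
\end{equation}
Here $U_k$ is homogeneous of degree $p-2k$, is smooth on the closed
quadrant without the origin, and vanishes on the half-axes. Moreover,
\begin{equation}\label{eq:U}
A_0U_1=-A_1U_0,\qquad A_0U_2=-A_1U_1-A_2U_0 .
\end{equation}
\end{pro}

\begin{proof}
Take as contour the rectangle with sides $\Re\phi=\psi\pm\pi$ and
$\Im\phi=\pm\log(4cR)$. It encloses the right poles because
$0\le\psi\le\theta<\pi/2$. Its upper and lower halves give conjugate
contributions to~\eqref{eq:V}. On the upper half put $w=e^{\ii\phi}$,
$Z=4cRe^{-\ii\psi}$ and $v=Zw$. Then $v$ runs backwards through a
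Hankel contour $\mathcal H$, which goes from $-4cR$ to $-1$,
counterclockwise around the unit circle, and back to $-4cR$. Thus
\begin{equation}\label{eq:hankel}
V=\frac{\Gamma(1+p)}{(4c)^p}\,\Re\Bigl[\ii\cdot\frac1{2\pi\ii}
\int_{\mathcal H}X^{x_1}Y^{x_2}\bigl(Z^pv^{-p}+Z^{-p}v^{p}\bigr)\frac{dv}v\Bigr].
\end{equation}

On the vertical sides $\Re\cos\phi\le-\cos\theta\cosh(\Im\phi)$ and
$|\cos\phi-c|\le2\cosh(\Im\phi)$. Therefore
$$|X|^2=1+\frac{4c\,\Re\cos\phi}{|\cos\phi-c|^2}\le1-c\,|w|\cos\theta ,$$
and the same bound holds for $Y$. It follows that
$|X^{x_1}Y^{x_2}|\le e^{-\delta|v|}$ on these sides for a constant
$\delta>0$. So the part $|v|>\sqrt R$ of $\mathcal H$ contributes less
than any power of $R$.

Next, $\log X=\log\frac{1+2cw+w^2}{1-2cw+w^2}$ is an odd power series
in $w$ beginning with $4cw$, and $\log Y$ is the same series in
$we^{-\ii\theta}$. Hence
$$X^{x_1}Y^{x_2}=\exp\Bigl(v+\sum_{k\ge1}g_kv^{2k+1}\Bigr),$$
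where $g_k$ is a linear form in $x_1,x_2$ divided by $Z^{2k+1}$, and
$|g_k|^{1/2k}\lesssim1/R$. For $1\le|v|\le\sqrt R$ and fixed $K$ this
gives
$$X^{x_1}Y^{x_2}=e^v\Bigl(1+\sum_{1\le k<K}P_k(v)+O\bigl(|v|^{3K}R^{-2K}\bigr)\Bigr),$$
where the coefficients of the polynomial $P_k$ are smooth and
homogeneous of degree $-2k$ in $(x_1,x_2)$.

In~\eqref{eq:hankel} take $K=4$ for the term with $Z^p$ and $K=1$ for
the term with $Z^{-p}$. The errors are $O(R^{p-8})$ and $O(R^{-p-2})$,
and the second is the larger. Extend $\mathcal H$ to infinity and
apply Hankel's formula $\frac1{2\pi\ii}\int e^vv^{-s}dv=1/\Gamma(s)$.
Since $\Re(\ii Z^p)=(4c)^pU_0$ and $\Re(\ii Z^{-p})=-(4c)^{-p}U_*$, we
obtain~\eqref{eq:Vexp}. The constant $\eta$ is positive because
$-2<1-p<-1$.

The five degrees in~\eqref{eq:Vexp} are distinct and exceed $-p-2$. As
$V$ vanishes on the half-axes, so does each $U_k$. Applying $L_1$
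to~\eqref{eq:Vexp} and using Taylor's formula, we get
$$0=(A_0U_1+A_1U_0)+(A_0U_2+A_1U_1+A_2U_0)+O(R^{-p-2})$$
at the interior lattice points. The brackets are homogeneous of
degrees $p-4$ and $p-6$, both greater than $-p-2$. They therefore
vanish on every rational ray, and~\eqref{eq:U} follows.

Finally, $U_0\gtrsim R^{p-1}$ at the interior lattice points, while
$V-U_0=O(R^{p-2})$. So $V\ge0$ outside a finite set, and then
everywhere by the maximum principle.
\end{proof}

\section{Engel's problem}
\subsection{An expansion of the expected duration}

\begin{thm}\label{thm:exp}
Let $N\ge4$ and let $a_1,\dots,a_N$ be positive integers. There are
real constants $A,B,C$ and $D>0$ such that, as $n\to\infty$,
$$T(na_1,\dots,na_N)=An^2+B+Cn^{-2}+(D+o(1))\,n^{2-2p}.$$
\end{thm}

We begin by rescaling. Let $\Omega$ be the open simplex
$\{x_i>0,\ \sum x_i=1\}$, of dimension $d:=N-1$. Put
$|a|=\sum a_i$, $x^*=a/|a|$, $h=1/(n|a|)$ and
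$\Omega_h=\Omega\cap h\ZZ^N$. Conditioning on the first step shows
that $u^h(x):=h^2\,T(x/h)/\binom N2$ satisfies
$$L_hu^h=-2\ \mbox{ on }\Omega_h,\qquad u^h=0\ \mbox{ on }\partial\Omega .$$
Since $L_h(x_1x_2)=A_0(x_1x_2)=-2$, the maximum principle gives
$0\le u^h\le x_1x_2$.

Let $r(x)$ and $\rho(x)$ be the second and the third smallest
coordinates of $x$. The set $r=0$ is the union of the \emph{ridges} of
$\Omega$, that is, of its faces of codimension two. We write the
arguments for the ridge $F$ on which $x_1=x_2=0$. The other ridges are
treated in the same way. Let $F^\circ$ be the relative interior of
$F$, and let $z=z(x)$ be the orthogonal projection of $x$ to the
affine span of $F$. Thus $z_k=x_k+(x_1+x_2)/(N-2)$ for $k\ge3$.

On the hyperplane $\sum x_i=1$ the operator $A_0$ is a multiple of the
Laplacian. As $A_0(\zeta^2)=0$, the gradients of $\Re\zeta$ and
$\Im\zeta$ are orthogonal and of equal length. We scale the metric so
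that this length is $1$. Then $(R,\psi,z)$ are cylindrical coordinates
on the wedge $W=\{x_1,x_2>0\}$, and $A_0=\lambda\Delta$ with
$\lambda=(N-1)\sin^2\theta$.

Fix a small $\varepsilon>0$, and say that $x\in\Omega$ is \emph{close
to $F$} if $R(x)<\varepsilon\rho(x)$. For such a point let $W_x$ be the
part of $W$ within distance $2\varepsilon\rho(x)$ of $z(x)$. Then
$W_x\subset\Omega$, and on $W_x$ we have $r\asymp R$ and
$\rho\asymp\rho(x)$. If $x$ is close to no ridge, then
$r(x)\asymp\rho(x)$. We shall use two standard facts.

\begin{enumerate}
\item[(S)] \emph{Schauder estimates} \cite[Ch.~6]{GT}. A ball about
$x$ of radius $\varepsilon r(x)$ meets at most one facet of $\Omega$,
and $r,\rho$ vary in it by bounded factors. Suppose that $f$ vanishes
on this facet, and that $|f|\lesssim\omega$ and
$|\nabla^jA_0f|\lesssim\omega r^{-2-j}$ for each $j\ge0$ in the part
of the ball lying in $\Omega$. Then
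$|\nabla^jf(x)|\lesssim\omega r^{-j}$ for each $j$.

\item[(H)] \emph{Boundary Harnack principle} \cite{JK}. Let $f$ be
positive and harmonic in the part of $W$ within distance $2\delta$ of
a point of its edge, and let $f$ vanish continuously on $\partial W$.
Within distance $\delta$ of that point, $f/U_0$ extends to a positive
continuous function on $\overline W$, and the ratio of its maximum to
its minimum is bounded in terms of $N$ only.
\end{enumerate}

The first lemma provides the three regular terms.

\begin{lem}\label{lem:u}
There are functions $u_0,u_1,u_2$, smooth on
$\overline\Omega\cap\{r>0\}$ and vanishing on
$\partial\Omega\cap\{r>0\}$, such that
\begin{equation}\label{eq:u}
A_0u_0=-2,\qquad A_0u_1=-A_1u_0,\qquad A_0u_2=-A_1u_1-A_2u_0 ,
\end{equation}
and the following bounds hold in $\Omega$.
\begin{enumerate}
\item[(i)] $0<x_1x_2-u_0\lesssim R^p\rho^{2-p}$.
\item[(ii)] $|\nabla^ju_k|\lesssim r^{p-2k-j}\rho^{2-p}$ for $k=0$,
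$j\ge3$, and for $k=1,2$, $j\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u_0\in C(\overline\Omega)$ solve $A_0u_0=-2$ with zero boundary
values. Then $x_1x_2-u_0$ is harmonic, positive and at most $R^2$.
This gives (i) unless $x$ is close to $F$, in which case (i) follows
from (H) on $W_x$. Where $x_1,x_2$ are the two smallest coordinates,
(S) applied to $x_1x_2-u_0$ gives (ii) for $k=0$.

Put $\beta=p-2$. By (S), the functions $u_1$ and $u_2$ are obtained in
turn from the following claim.

\smallskip
\emph{Let $\alpha\in\{p-2,p-4\}$, and let $g$ be smooth on
$\overline\Omega\cap\{r>0\}$ with
$|g|\lesssim r^{\alpha-2}\rho^{-\beta}$. Then $A_0f=g$ has a solution
that vanishes on $\partial\Omega\cap\{r>0\}$ and satisfies
$|f|\lesssim r^\alpha\rho^{-\beta}$.}
\smallskip

It is enough to prove the bound, with a uniform constant, when $g$
vanishes near the ridges and $f\in C(\overline\Omega)$ has zero
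boundary values. The general case follows by cutting off $g$ and
passing to a limit with the Schauder estimates.

Fix $q$ with $2<q<p$, and let $\Theta:=\cos q(\psi-\theta/2)$. This
function is bounded below on $W$ by a positive constant. For a large
constant $K$ put
$$b:=R^\alpha(K^2R^2+z_3^2)^{-\beta/2}.$$
As a function of $\log R$, the function $\log b$ is concave, with
slope in $[\alpha-\beta,\alpha]\subset[-2,2]$. Hence
$(R\partial_R)^2b\le4b$. Also $|\Delta_zb|\lesssim K^{-2}R^{-2}b$. So
$$\Delta(b\Theta)\le\bigl(4-q^2+O(K^{-2})\bigr)R^{-2}b\Theta ,$$
and we fix $K$ so that the coefficient is negative. On $\Omega$ we have
$b\Theta\asymp(x_1+x_2)^\alpha(x_1+x_2+x_3)^{-\beta}$. Let
$\mathcal B$ be the sum of $b\Theta$ over all permutations of the
coordinates. Then $-A_0\mathcal B\gtrsim r^{\alpha-2}\rho^{-\beta}$,
and the maximum principle gives $|f|\lesssim\mathcal B$. There are two
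cases.
\begin{itemize}
\item $\alpha=p-4$. Since $\alpha<0$, every summand of $\mathcal B$ is
$O(r^\alpha\rho^{-\beta})$, and we are done.
\item $\alpha=p-2=\beta$. Now $\mathcal B\lesssim1$, which suffices at
points close to no ridge. If $x$ is close to $F$, consider on $W_x$
the function
$$K'\Bigl(\frac R{\rho(x)}\Bigr)^{\alpha}\Theta+\frac{|z-z(x)|^2}{\rho(x)^2}.$$
It is bounded below by a positive constant on the spherical part of
$\partial W_x$. For large $K'$ its Laplacian is at most
$-R^{\alpha-2}\rho(x)^{-\alpha}$, because $0<\alpha<2<q$. Hence a
constant multiple of it dominates $|f|$ on $W_x$. Evaluating at $x$
proves the claim.\qedhere
\end{itemize}
\end{proof}

By (H), the ratio $(x_1x_2-u_0)/U_0$ has a positive continuous limit
$\kappa$ on $F^\circ$. By Lemma~\ref{lem:u}(i) we have
$\kappa\lesssim\rho^{2-p}$, so $\kappa$ is integrable over $F$. The
next lemma says that near $F$ the regular terms match those of
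Section~2. Put $v_0=u_0-x_1x_2$, $v_1=u_1$ and $v_2=u_2$.

\begin{lem}\label{lem:blow}
Let $z_h\to z$ in $F^\circ$ as $h\to0$. For $k=0,1,2$,
$$h^{2k-p}v_k(z_h+hy)\longrightarrow-\kappa(z)U_k(y_1,y_2)$$
with all derivatives, locally uniformly on the set of $y$ with
$\sum y_i=0$, $y_1,y_2\ge0$ and $y_1+y_2>0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:u} and (S), the rescaled functions are
$O(R^{p-2k})$ and have locally bounded derivatives of all orders. So
it suffices to identify the subsequential limits. For $k=0$ this is
done by the definition of $\kappa$. For $k=1$, and then for $k=2$, let
$f$ be the sum of such a limit and $\kappa(z)U_k$. By \eqref{eq:U}
and~\eqref{eq:u}, $f$ is harmonic in the wedge. It vanishes on the two
sides, and $|f|\lesssim R^{p-2k}$ with $|p-2k|<q$.

Let $\delta>0$. For large $K$, the harmonic function
$\delta(R^q+R^{-q})\Theta$ dominates $|f|$ on the boundary of the
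region $1/K<R<K$. This region is a cylinder with bounded
cross-section, so the maximum principle holds in it for bounded
functions. Letting $K\to\infty$ and then $\delta\to0$ gives $f=0$.
\end{proof}

For a function $g$ on $\Omega_h$, let $\G_hg$ be the value at $x^*$ of
the solution of $L_hf=-g$ with zero boundary values. Let $G$ be the
Green function of $-A_0$ in $\Omega$ with pole $x^*$. Fix a closed
ball $B^*\subset\Omega$ centred at $x^*$.

\begin{lem}\label{lem:green}
For small $h$ we have
\begin{equation}\label{eq:green}
|\G_hg|\lesssim\max_{B^*\cap\Omega_h}|g|+h^d\sum_{x\in\Omega_h}r(x)^p|g(x)| .
\end{equation}
If $g$ is continuous with compact support in $\Omega$, then
$\G_hg\to\int_\Omega Gg$.
\end{lem}

\begin{proof}
We have $\G_hg=\sum_xG_h(x)g(x)$, where $G_h(x)$ is $h^2/(N(N-1))$
times the expected number of visits to $x$ by the rescaled game
started at $x^*$. The total mass of $G_h$ is $u^h(x^*)/2\le1$. Since
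the steps are symmetric, $L_hG_h=0$ on $\Omega_h\setminus\{x^*\}$.

An unrestricted symmetric walk of finite range in dimension $d\ge3$
makes $O(\ell^{2-d})$ expected visits to a point at distance $\ell$
\cite[Theorem 4.3.1]{LL}. Hence $G_h\lesssim h^d$ near $\partial B^*$.
By Proposition~\ref{pro:V}, the function $h^pV(x_1/h,x_2/h)$ is
nonnegative, is annihilated by $L_h$, is bounded below on $B^*$, and
is $O(R^p)$. So the maximum principle gives $G_h\lesssim h^dR^p$
outside $B^*$. This holds for every ridge, and~\eqref{eq:green}
follows.

For the second assertion we may assume that $g$ is smooth. Let $f$ and
$f_h$ solve $A_0f=-g$ and $L_hf_h=-g$ with zero boundary values.
Comparison with the products $x_ix_j$ shows that both are
$O(\min_ix_i)$. Where $\min_ix_i\ge\delta$ we have $L_h(f-f_h)=o(1)$
uniformly. By the maximum principle $|f-f_h|\lesssim\delta+o(1)$, and
$\delta$ is arbitrary.
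\end{proof}

By (H), the ratio $G/U_0$ has a positive continuous limit $\gamma$ on
$F^\circ$. It is bounded, since $G\lesssim U_0$ outside $B^*$ by the
maximum principle.

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:exp}.}
Let $\tilde u=u_0+h^2u_1+h^4u_2$ on $\Omega_h$, let $\tilde u=0$ on
$\partial\Omega$, and put $e_h=L_h\tilde u+2$. Then
$u^h(x^*)-\tilde u(x^*)=\G_he_h$. We shall prove that
\begin{equation}\label{eq:goal}
\lim_{h\to0}h^{-2p}\G_he_h=\pi\lambda\eta\sum_{F}\int_F\kappa\gamma\,dz ,
\end{equation}
where the sum is over all ridges, each with its own $\kappa$ and
$\gamma$. The right side is finite and positive. Since
$T(na)=\binom N2h^{-2}u^h(x^*)$, this gives the theorem.

\smallskip
\emph{Step 1: the error $e_h$.} We claim that on $\Omega_h$
\begin{equation}\label{eq:e}
|e_h|\lesssim h^6r^{p-8}\rho^{2-p}.
\end{equation}
If $r(x)\ge2h$, this follows from Taylor's formula along the segments
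from $x$ to its neighbours, by~\eqref{eq:u} and
Lemma~\ref{lem:u}(ii). Otherwise we may assume $x_1=x_2=h$, and we
write $e_h=L_h(\tilde u-x_1x_2)$. By Lemma~\ref{lem:u}, the function
$\tilde u-x_1x_2$ is $O(h^p\rho(x)^{2-p})$ at $x$ and at its
neighbours in $\Omega_h$. At a neighbour on $\partial\Omega$ it is
$O(h^2)$, and it is zero there unless $\rho(x)=h$. This
proves~\eqref{eq:e}.

Write $\xi=(x_1/h,x_2/h)$. Let $S=V-U_0-U_1-U_2$ on the lattice points
of the quadrant, with $S(0,0)=0$. By~\eqref{eq:U} and Taylor's
formula,
\begin{equation}\label{eq:LS}
L_1S(\xi)=-L_1(U_0+U_1+U_2)(\xi)=O(|\xi|^{p-8}).
\end{equation}
For fixed $\xi$, Lemma~\ref{lem:blow} shows that
\begin{equation}\label{eq:elim}
h^{2-p}e_h(x)=\kappa(z)L_1S(\xi)+o(1),
\end{equation}
uniformly for $z=z(x)$ in compact subsets of $F^\circ$.

\smallskip
\emph{Step 2: a model for $e_h$.} Let $\varphi_0$ be smooth with
compact support in $F^\circ$. Put $\varphi=\varphi_0(z)\chi(R)$, where
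$\chi$ is a smooth cutoff equal to $1$ near $0$. Choose the support of
$\chi$ so small that the support of $\varphi$ in $\overline W$ misses
$B^*$, and that $x_1,x_2$ are strictly the two smallest coordinates on
it. Define
$$m_h(x):=h^{p-2}\varphi(x)L_1S(\xi).$$
Do the same for each ridge, and let $\bar m_h$ be the sum of the
resulting functions. We claim that
\begin{equation}\label{eq:model}
\limsup_{h\to0}h^{-2p}\,|\G_h(e_h-\bar m_h)|\lesssim\sum_F\int_F|\kappa-\varphi_0|\,dz,
\end{equation}
with a constant that does not depend on the functions $\varphi_0$.

Apply~\eqref{eq:green}. On $B^*$ we have $\bar m_h=0$ and
$e_h=O(h^6)=o(h^{2p})$. After division by $h^{2p}$, the points at
which $x_1,x_2$ are the two smallest coordinates contribute at most a
constant times
$$\sum_\xi|\xi|^p\cdot h^{d-2}\sum_x\bigl|h^{2-p}e_h(x)-\varphi(x)L_1S(\xi)\bigr| ,$$
where the inner sum is over those of the points that have
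$(x_1,x_2)=h\xi$. By \eqref{eq:e} and~\eqref{eq:LS}, its terms are
$O(|\xi|^{p-8}\rho^{2-p})$. Since $p<3$, the points with
$\rho\le\delta$ contribute $O(\delta^{3-p})$ to
$h^{d-2}\sum_x\rho^{2-p}$, uniformly in $h$ and $\xi$. For the same
reason $\sum_\xi|\xi|^{2p-8}<\infty$. So we may pass to the limit for
each $\xi$ separately. By~\eqref{eq:elim} the normalized inner sum is
asymptotically a Riemann sum, and it tends to a constant multiple of
$|L_1S(\xi)|\int_F|\kappa-\varphi_0|$. This proves~\eqref{eq:model}.

\smallskip
\emph{Step 3: evaluation of the model.} The function
$h^p\varphi(x)S(\xi)$ vanishes on $\partial\Omega$ and at $x^*$. Hence
$\G_h$ annihilates $L_h(h^p\varphi S)=m_h+k_h$, where
$$k_h=h^pS\,L_h\varphi+h^{p-2}\sum_{i\ne j}(\delta_{ij}\varphi)(\delta_{ij}S)$$
and $\delta_{ij}$ is the increment along the step
$h\mathbf e_i-h\mathbf e_j$. By~\eqref{eq:Vexp} we have
$S=-\eta U_*+U_3+O(|\xi|^{-p-2})$, and $U_3$ has degree $p-6<-p$.
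Therefore
$$h^{-2p}|k_h|\lesssim R^{-p-1}\qquad\mbox{and}\qquad
h^{-2p}k_h\longrightarrow-\eta A_0(\varphi U_*),$$
the latter locally uniformly in $\Omega$. Now
$r^pR^{-p-1}\le R^{-1}$, which is integrable over $\Omega$. So
by~\eqref{eq:green} the points near $\partial\Omega$ make a uniformly
small contribution to $h^{-2p}\G_hk_h$, and Lemma~\ref{lem:green} gives
$$h^{-2p}\G_hm_h=-h^{-2p}\G_hk_h\longrightarrow\eta\int_\Omega G\,A_0(\varphi U_*).$$

We compute this integral by Green's formula on the region $R>\delta$.
The function $G$ is harmonic on the support of $\varphi$, and both $G$
and $\varphi U_*$ vanish on the facets. So only the cylinder
$R=\delta$ contributes. On it, by (H) and (S),
$$G=\gamma(z)\delta^p\sin p\psi+o(\delta^p),\qquad
\partial_RG=p\gamma(z)\delta^{p-1}\sin p\psi+o(\delta^{p-1}),$$
uniformly for $z$ in the support of $\varphi_0$. Hence
\begin{align*}
\int_\Omega G\,A_0(\varphi U_*)
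&=\lambda\lim_{\delta\to0}\int_{R=\delta}\varphi_0\,(U_*\partial_RG-G\,\partial_RU_*)\\
&=2p\lambda\int_0^\theta\sin^2p\psi\,d\psi\int_F\varphi_0\gamma\,dz
=\pi\lambda\int_F\varphi_0\gamma\,dz .
\end{align*}
Finally let $\varphi_0\to\kappa$ in $L^1(F)$ for every ridge. Since
$\gamma$ is bounded, \eqref{eq:goal} follows from~\eqref{eq:model}.
\qed

\subsection{The absence of a recurrence}
The exponent in Theorem~\ref{thm:exp} is transcendental. Indeed, the
cosine of a rational multiple of $\pi$ is rational only when it is
$0$, $\pm\frac12$ or $\pm1$, so $\theta/\pi$ is irrational. The number
$e^{\ii\theta}$ is algebraic and is a value of $(-1)^{\theta/\pi}$. By
the Gelfond--Schneider theorem, $\theta/\pi=1/p$ cannot be an
algebraic irrational. Both facts can be found in~\cite{Niven}. It
remains to see that a recurrence permits only algebraic exponents.

\begin{lem}\label{lem:rec}
Let $t_n$ be a $P$-recursive sequence of rational numbers, and let
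$\ell$ be a real Laurent polynomial. Suppose that $b_n:=t_n-\ell(n)$
is positive for large $n$ and that $b_n=n^{\alpha+o(1)}$. Then
$\alpha$ is algebraic.
\end{lem}

\begin{proof}
Applying a suitable $\QQ$-linear functional to the coefficients of a
recurrence for $t_n$, we obtain one with coefficients in $\QQ[n]$. Its
operator sends $\ell$ to a rational function with denominator in
$\QQ[n]$. Clear this denominator and compose with a high power of the
difference operator. The result is a nonzero operator over $\QQ[n]$
that annihilates both $t_n$ and $\ell(n)$. So for large $n$,
$$\sum_{j=0}^Jq_j(n+j)\,b_{n+j}=0,\qquad q_j\in\QQ[n],\quad q_J\ne0 .$$
Multiply by $n^{-s}$, with $\Re s$ large, and sum over $n$. This shows
that for large $m_0$ the series
$$\sum_{m\ge m_0}b_m\Phi_s(m),\qquad \Phi_s(m):=\sum_{j=0}^Jq_j(m)(m-j)^{-s},$$
extends to an entire function of $s$.

Expand $m^s\Phi_s(m)$ in descending integer powers of $m$. The
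coefficients lie in $\QQ[s]$. They are not all zero, because
$\Phi_{1/2}$ has a branch point at $m=J$. Hence
$$\Phi_s(m)=Q(s)\,m^{e-s}+O(m^{e-1-\Re s})$$
locally uniformly in $s$, for some $e\in\ZZ$ and some nonzero
$Q\in\QQ[s]$. Put $\mathcal D(s)=\sum_{m\ge m_0}b_mm^{-s}$. It follows
that $Q(s+e)\mathcal D(s)$ extends holomorphically to $\Re s>\alpha$.

The abscissa of convergence of $\mathcal D$ is $\alpha+1$. By Landau's
theorem \cite[Theorem 1.7]{MV}, a Dirichlet series with nonnegative
coefficients is singular at its abscissa of convergence. Therefore
$Q(\alpha+1+e)=0$.
\end{proof}

Theorem~\ref{thm:exp} and Lemma~\ref{lem:rec}, with $\alpha=2-2p$,
give the answer to Engel's problem.

\begin{thm}\label{thm:main}
Let $N\ge2$ and let $a_1,\dots,a_N$ be positive integers. The sequence
$n\mapsto T(na_1,\dots,na_N)$ is $P$-recursive if and only if $N\le3$.
In particular, $t_N(n)$ is not $P$-recursive for any $N\ge4$.
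\end{thm}

Sections and diagonals of $D$-finite power series are
$D$-finite~\cite{Lipshitz}. Hence for $N\ge4$ the series
$\sum_aT(a)\,y_1^{a_1}\cdots y_N^{a_N}$ is not $D$-finite either.

\subsection{Other symmetric games}
When two of the fortunes are kept fixed, the exponent $p$ appears
already in the second term. A much shorter argument then applies, and
it covers many games at once. By a \emph{symmetric game} we mean a
random walk whose step lies in $\{-1,0,1,\dots\}^N$, has coordinate
sum zero, is not identically zero, and has a permutation-invariant law
with rational probabilities. The game stops when some coordinate
reaches zero. The tower game and the pot game are examples.

\begin{thm}\label{thm:games}
Consider a symmetric game with $N\ge4$ players, started from
$(k,k,n,\dots,n)$, where $k$ is fixed and sufficiently large. Neither
its expected duration, nor the probability that it ends with the first
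two players solvent, is $P$-recursive in $n$. Hence the generating
series of these two quantities over all initial fortunes are not
$D$-finite.
\end{thm}

\begin{proof}
Let $\tau$ be the duration. Let $\tau'\ge\tau$ be the first time at
which one of the first two coordinates vanishes, when the walk is
continued without regard to the others. The law of $\tau'$ does not
depend on $n$. The first two coordinates of a step have mean zero and
correlation $-1/(N-1)$. So the linear map that normalizes their
covariance sends the quadrant to a wedge of angle $\theta$. For a
centred walk with bounded steps and identity covariance, started
sufficiently far inside such a wedge, Denisov and Wachtel
\cite[Theorem 1]{DW} proved that the probability of staying in it for
$t$ steps is asymptotic to a positive multiple of $t^{-\pi/(2\theta)}$.
Thus
$$\mathbb P(\tau'>t)\asymp t^{-p/2}\qquad\mbox{and}\qquad
\mathbb E(\tau'-t)_+\asymp t^{1-p/2}.$$
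In particular $\tau'$ has a finite moment of some order greater
than~$1$.

Fix $\delta>0$. By Azuma's inequality, the probability that one of the
last $N-2$ coordinates vanishes before time $n^{2-\delta}$ is smaller
than every power of $n$. The same is true of
$\mathbb P(\tau>n^{2+\delta})$. Indeed, $x_1x_2$ has a constant
negative drift, so the expected duration from any state with the same
total is $O(n^2)$, and we may iterate Markov's inequality. Outside
these two events,
\begin{gather*}
(\tau'-n^{2+\delta})_+\le\tau'-\tau\le(\tau'-n^{2-\delta})_+,\\
\mathbf 1[\tau'>n^{2+\delta}]\le\mathbf 1[\tau'>\tau]\le\mathbf 1[\tau'>n^{2-\delta}].
\end{gather*}
By H\"older's inequality the exceptional events are negligible in
expectation. As $\delta$ is arbitrary,
$$\mathbb E\tau'-\mathbb E\tau=n^{2-p+o(1)}\qquad\mbox{and}\qquad
\mathbb P(\tau'>\tau)=n^{-p+o(1)}.$$
Now apply Lemma~\ref{lem:rec} to the rational sequences
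$-\mathbb E\tau$ and $\mathbb P(\tau'>\tau)$.
\end{proof}

\section{A conjecture}
Theorem~\ref{thm:games} excludes a holonomic formula for the pot game
with arbitrary fortunes, but it says nothing about equal fortunes. For
three players with $n$ chips each the expected duration is
$n^3/(3n-2)$. With more players we expect the behaviour found for
towers, except that odd powers of $n$ may occur, since the law of the
step is no longer invariant under negation.

\begin{con}
For $N\ge4$, the expected duration of the pot game started from
$(n,\dots,n)$ equals $\ell(n)+(D+o(1))n^{2-2p}$, where $\ell$ is a
Laurent polynomial and $D\ne0$.
\end{con}

By Lemma~\ref{lem:rec}, this would imply that the sequence is not
$P$-recursive. We have not proved the conjecture. Two players of the
pot game perform a walk with steps $(N-1,-1)$, $(-1,N-1)$ and
$(-1,-1)$, and for this walk we know no substitute for the
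integral~\eqref{eq:V}, which is what showed that $\eta\ne0$.

\end{document}
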